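\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}

\DeclareMathOperator{\ecc}{ecc}

\begin{document}

\title[A short proof of the eccentricity formula]{A short proof of Pournin's eccentricity formula for the flip-graphs of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a triangulation of a convex polygon with $n$ vertices. Pournin proved that if some vertex is incident to exactly $n-3-k$ interior edges of $T$, where $k\leq n/2-2$, then the eccentricity of $T$ in the flip-graph is $n-3+k$. He also proved the converse for $k\leq n/8-5/2$. A short, self-contained proof of both results is given here. It rests on a single observation: merging three suitable consecutive vertices lowers the eccentricity by at least three. The converse is obtained for all $k\leq n/2-3$, and this range is best possible.
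\end{abstract}
\maketitle

\section{Introduction}

A convex polygon $\pi$ with $n\geq4$ vertices is cut into triangles by any $n-3$ of its diagonals that do not cross. Such a decomposition is a \emph{triangulation} of $\pi$, and the diagonals are its \emph{interior edges}. Each interior edge separates two triangles, and exchanging it for the other diagonal of their union is called a \emph{flip}. Joining the triangulations that differ by one flip produces the \emph{flip-graph} of $\pi$, which is also the graph of the associahedron \cite{Lee1989}.

The diameter of this graph is $2n-10$ when $n>12$. This was shown by Sleator, Tarjan, and Thurston for large $n$ \cite{STT1988} and by Pournin in general \cite{Pournin2014}. Computing the distance $d(T,U)$ between two given triangulations has recently been proven NP-hard by Dorfer \cite{Dorfer2026}. The following quantity can nevertheless sometimes be read directly from a triangulation.

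\begin{definition}
The \emph{eccentricity} $\ecc(T)$ of a triangulation $T$ of $\pi$ is the maximum of $d(T,U)$ over all the triangulations $U$ of $\pi$.
\end{definition}

The aim of this article is to give a short proof of the main result of \cite{Pournin2019}.

\begin{thrm}[Pournin]\label{Thm.1}
Let $T$ be a triangulation of a convex polygon with $n$ vertices, and let $k\leq n/2-2$. If some vertex is incident to exactly $n-3-k$ interior edges of $T$, then $\ecc(T)=n-3+k$.
\end{thrm}

The second result of \cite{Pournin2019} is a converse, established there for $k\leq n/8-5/2$. The same method proves it in a wider range.

\begin{thrm}\label{Thm.2}
Let $T$ be a triangulation of a convex polygon with $n$ vertices, and let $k\leq n/2-3$ be an integer. Then $\ecc(T)=n-3+k$ if and only if some vertex is incident to exactly $n-3-k$ interior edges of $T$.
\end{thrm}

Like the original proofs, those given here compare $\pi$ with a smaller polygon by contracting boundary edges. This operation was studied by Rambau \cite{Rambau1997} and applied to flip distances by Dehornoy \cite{Dehornoy2010} and Pournin \cite{Pournin2014}. The proof of Theorem~\ref{Thm.1} in \cite{Pournin2019} relies on a lemma from \cite{Pournin2014} which, under a local condition, shows that contracting one of two consecutive boundary edges saves two flips. As the lemma does not tell which of the two edges does, the induction needs a family of far away triangulations that is stable under both contractions. This family is defined through shellings, and it is shown to be non-empty by a recursive construction based on a discrete ham-sandwich argument.

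Here, both edges are contracted at once, which saves three flips (Lemma~\ref{Lem.distance}). That inequality should be regarded as a variant of those in \cite[Section~2]{Pournin2014}, where one finds, besides the lemma just mentioned, a configuration in which three contractions save five flips. The new point is that \emph{every} triangulation of the smaller polygon can be lifted to one for which the inequality holds. One thus obtains a recursion on the eccentricity itself (Lemma~\ref{Lem.ecc}), and nothing needs to be known about the triangulations far from $T$. The shellings, the stable family, and its construction all become unnecessary.

The two lemmas are proven from scratch in Section~\ref{Sec.tools}. Theorem~\ref{Thm.1} follows in Section~\ref{Sec.near} by the pigeonhole principle. In Section~\ref{Sec.far}, the same recursion gives a lower bound for all the remaining triangulations, from which Theorem~\ref{Thm.2} is derived. Sharpness is discussed in Section~\ref{Sec.end}.

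\section{Preliminary notions and two contraction lemmas}\label{Sec.tools}

Two vertices are \emph{adjacent} in a triangulation $T$ of $\pi$ when they are joined by an interior edge of $T$ or by a boundary edge of $\pi$. Three pairwise adjacent vertices always form a triangle of $T$. A vertex $v$ is said to \emph{miss} the other vertices that are not adjacent to it. Thus $v$ is incident to exactly $n-3-k$ interior edges if and only if it misses exactly $k$ vertices. If $v$ misses no vertex, $T$ is the \emph{comb at $v$}. If no interior edge is incident to $v$, then $T$ has an \emph{ear in $v$}. Every triangulation has an ear.

The upper bound in Theorem~\ref{Thm.1} goes back to \cite{STT1988}.

\begin{prop}\label{Prop.upper}
If a vertex $v$ misses exactly $k$ vertices in $T$, then $\ecc(T)\leq n-3+k$.
\end{prop}
\begin{proof}
In a triangulation other than the comb at $v$, some triangle incident to $v$ has an interior edge opposite $v$. Flipping that edge creates an edge incident to $v$. Hence, the comb at $v$ is reached from $T$ in $k$ flips, and from any triangulation in at most $n-3$ flips.
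\end{proof}

Assume for the rest of the section that $n\geq6$. A \emph{triple} is a set $X=\{a,b,c\}$ of three consecutive vertices of $\pi$, listed here in boundary order. Its \emph{flanks} are the vertex just before $a$ and the vertex just after $c$.

Contracting a boundary edge of a triangulation flattens the triangle on that edge and leaves a triangulation of a polygon with one vertex fewer. Denote by $T/X$ the result of contracting both $ab$ and $bc$ in $T$. It is a triangulation of a polygon $\pi/X$ with $n-2$ vertices, in which $X$ has become a single vertex $x$. The triangles of $T/X$ are the images of the triangles of $T$ with at most one vertex in $X$. The two other triangles of $T$ are flattened. As shown in Fig.~\ref{Fig.states}, they are either
\begin{itemize}
\item $abp$ and $bcq$, where $p$ and $q$ are possibly equal vertices outside $X$, or
\item $abc$ and $acr$, where $r$ is a vertex outside $X$.
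\end{itemize}
The \emph{state} of $T$ at $X$ is $(p,q)$ in the first case and $[r]$ in the second.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\begin{scope}
\draw[dotted] (0,0) circle (1);
\draw[fill=black!12] (140:1)--(90:1)--(240:1)--cycle;
\draw[fill=black!12] (40:1)--(90:1)--(300:1)--cycle;
\foreach \ang/\lab in {140/a,90/b,40/c,240/p,300/q}
  {\fill (\ang:1) circle (1.2pt); \node at (\ang:1.22) {$\lab$};}
\end{scope}
\begin{scope}[xshift=3.8cm]
\draw[dotted] (0,0) circle (1);
\draw[fill=black!12] (140:1)--(90:1)--(40:1)--cycle;
\draw[fill=black!12] (140:1)--(40:1)--(270:1)--cycle;
\foreach \ang/\lab in {140/a,90/b,40/c,270/r}
  {\fill (\ang:1) circle (1.2pt); \node at (\ang:1.22) {$\lab$};}
\end{scope}
\end{tikzpicture}
\caption{The states $(p,q)$ (left) and $[r]$ (right).}\label{Fig.states}
\end{figure}

\begin{lem}\label{Lem.distance}
If two triangulations $T$ and $U$ of $\pi$ have states $(p,q)$ and $[r]$ at a triple $X$, where $p$, $q$, and $r$ are pairwise distinct, then
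$$
d(T,U)\geq d(T/X,U/X)+3.
$$
\end{lem}
\begin{proof}
Consider a flip, and let $Q$ be the quadrilateral in which it takes place.
\begin{itemize}
\item If $Q$ has at most one vertex in $X$, then the state is unchanged and the contracted triangulation undergoes a flip.
\item If $Q$ has exactly two vertices in $X$, then a single entry of the state changes. As $Q$ contracts to a triangle, the contracted triangulation is unchanged.
\item If $Q=abcs$, then the state switches between $(s,s)$ and $[s]$. As $Q$ contracts to an edge, the contracted triangulation is again unchanged.
\end{itemize}
It therefore suffices to show that the state changes at least three times along any path from $T$ to $U$. Some flip of the path switches from $(s,s)$ to $[s]$, for some vertex $s$. Consider the first such flip. Each of $p$ and $q$ that differs from $s$ requires its own change of state before this flip. If $r$ differs from $s$, a change of state is required after it. Since at least two of $p$, $q$, and $r$ differ from $s$, there are at least three changes in all.
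\end{proof}

\begin{definition}
A triple $X$ is \emph{reducible} in $T$ if some vertex $v$, which is neither in $X$ nor a flank of $X$, is adjacent to exactly two vertices of $X$. Such a vertex $v$ is a \emph{witness} of $X$.
\end{definition}

Note that a witness $v$ forms a triangle of $T$ with the two vertices of $X$ adjacent to it. This is clear when these are consecutive. When they are $a$ and $c$, the quadrilateral $abcv$ has its four sides in $T$ but not its diagonal $bv$, so $ac$ is an edge of $T$.

\begin{lem}\label{Lem.ecc}
If a triple $X$ is reducible in $T$, then $\ecc(T)\geq\ecc(T/X)+3$.
\end{lem}
\begin{proof}
Let $a'$ and $c'$ be the flanks of $X=\{a,b,c\}$, next to $a$ and $c$ respectively, and let $U'$ be a triangulation of $\pi/X$ farthest from $T/X$. There is a triangulation $U$ of $\pi$ such that $U/X=U'$ with any prescribed state among
$$
(a',c'),\qquad [a'],\qquad [c'].
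$$
For the first, rename $x$ as $b$ in $U'$ and glue on the triangles $a'ab$ and $bcc'$. For the second, rename $x$ as $c$ and glue on the triangles $a'ac$ and $abc$. The third is symmetric to the second.

Let $v$ be a witness of $X$. If $v$ is adjacent to $a$ and $c$, then $T$ has state $[v]$, and $U$ is chosen with state $(a',c')$. Otherwise, up to symmetry, $T$ has state $(v,q)$ with $q\neq v$, and $U$ is chosen with state $[r]$, where $r$ is a flank other than $q$. Since $v$ is not a flank, Lemma~\ref{Lem.distance} applies in both cases, and
\[
\ecc(T)\geq d(T,U)\geq d(T/X,U')+3=\ecc(T/X)+3.\qedhere
\]
\end{proof}

\section{Eccentricities near a comb}\label{Sec.near}

It only remains to find a reducible triple.

\begin{prop}\label{Prop.word}
If a vertex $v$ misses exactly $k$ vertices in $T$, where $1\leq k\leq n/2-2$, then $v$ is a witness of some triple.
\end{prop}
\begin{proof}
Removing $v$ and the two vertices next to it from the boundary of $\pi$ leaves a path with $n-3$ vertices. Along this path, write $1$ for each vertex adjacent to $v$ and $0$ for each other vertex. The resulting word has $k\geq1$ zeros and $n-3-k\geq k+1$ ones. If two ones are consecutive, it contains $110$ or $011$. If not, it must be $1010\cdots01$, and it contains $101$. These three letters mark the desired triple.
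\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.1}]
Let $v$ miss exactly $k$ vertices in $T$. By Proposition~\ref{Prop.upper}, it suffices to show that $\ecc(T)\geq n-3+k$, which is done by induction on $k$. If $k=0$, then $T$ is the comb at $v$, and each of its $n-3$ interior edges must be flipped in order to reach a triangulation with an ear in $v$.

If $k\geq1$, then $v$ is a witness of a triple $X$ by Proposition~\ref{Prop.word}. In $T/X$, the vertex $v$ misses exactly $k-1$ vertices, and $k-1\leq(n-2)/2-2$. By Lemma~\ref{Lem.ecc} and induction,
\[
\ecc(T)\geq\ecc(T/X)+3\geq(n-2)-3+(k-1)+3=n-3+k.\qedhere
\]
\end{proof}

\section{Eccentricities far from every comb}\label{Sec.far}

In order to run the same induction on an arbitrary triangulation, one has to keep the merged vertex from acquiring too many edges. Call \emph{neighbors} of a triple $X$ the vertices outside $X$ that are adjacent to a vertex of $X$.

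\begin{lem}\label{Lem.light}
If $n\geq6$ and $T$ is not a comb, then some reducible triple of $T$ has at most $\lceil n/2\rceil$ neighbors.
\end{lem}
\begin{proof}
Label the vertices of $\pi$ cyclically by the integers modulo $n$ so that $T$ has an ear in $1$. Let $[r]$ be the state of $T$ at $\{0,1,2\}$. A first reducible triple $X$, with witness $v$, is found as follows.
\begin{enumerate}
\item[(i)] If $r$ is not a flank of $\{0,1,2\}$, take $X=\{0,1,2\}$ and $v=r$.
\item[(ii)] Otherwise, $r=3$ up to symmetry, so $0$ is adjacent to $1$, $2$, and $3$. As $T$ is not a comb, there is a smallest $j\in\{4,\dots,n-2\}$ missed by $0$. Take $X=\{j-2,j-1,j\}$ and $v=0$.
\end{enumerate}
It can be assumed that $X$ has more than $\lceil n/2\rceil$ neighbors. The set $S$ of the vertices missed by $x$ in $T/X$ then satisfies $|S|\leq\lfloor n/2\rfloor-4$. In particular, $n\geq8$.

First suppose that $S$ is non-empty. By Proposition~\ref{Prop.word}, $x$ is a witness of a triple $Y$ in $T/X$. Then $Y$ is also a triple of $\pi$, disjoint from $X$ and with no flank in $X$. One vertex of $Y$ is in $S$, and the other two form a triangle of $T/X$ with $x$. They therefore form a triangle of $T$ with a vertex of $X$, and that vertex is a witness of $Y$ in $T$. Each of the two boundary arcs between $X$ and $Y$ contains at most one common neighbor of $X$ and $Y$, as two of them would give rise to crossing edges. Every other neighbor of $Y$ lies in $X$ or in $S\setminus Y$. Hence, the number of neighbors of $Y$ is at most
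$$
2+3+(|S|-1)\leq\lfloor n/2\rfloor.
$$

Now suppose that $S$ is empty, and let $Y=\{v-1,v,v+1\}$. Every interior edge of $T$ has an end in $X$, since it would otherwise separate some vertex from $X$. In particular, $v$ is incident to exactly two interior edges, and their other ends are in $X$. Each of these two ends is adjacent to $v$ and to exactly one of $v-1$ and $v+1$. They are not both flanks of $Y$ because $n>6$. Thus $Y$ is reducible. All its neighbors belong to $X\cup\{v-2,v+2\}$. In case (i), the vertex $1$ of $X$ is not one of them. In case (ii), the vertex $v+2=2$ belongs to $X$, because $1$ is a neighbor of $X$ and is only adjacent to $0$ and $2$. In both cases, $Y$ has at most $4\leq n/2$ neighbors.
\end{proof}

\begin{thrm}\label{Thm.far}
Let $T$ be a triangulation of a convex polygon with $n\geq4$ vertices. If every vertex is incident to at most $\lceil n/2\rceil-1$ interior edges of $T$, then
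$$
\ecc(T)\geq\lfloor 3n/2\rfloor-5.
$$
\end{thrm}
\begin{proof}
The proof is by induction on $n$. If some vertex is incident to exactly $\lceil n/2\rceil-1$ interior edges, as always happens when $n\leq5$, then the bound is given by Theorem~\ref{Thm.1} with $k=\lfloor n/2\rfloor-2$.

Otherwise, $n\geq6$ and $T$ is not a comb. Let $X$ be a triple provided by Lemma~\ref{Lem.light}. In $T/X$, the vertex $x$ is incident to at most $\lceil n/2\rceil-2=\lceil(n-2)/2\rceil-1$ interior edges. So are the other vertices, since they gain no edge in the contraction. By Lemma~\ref{Lem.ecc} and induction,
\[
\ecc(T)\geq\lfloor 3(n-2)/2\rfloor-5+3=\lfloor 3n/2\rfloor-5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm.2}]
One implication is contained in Theorem~\ref{Thm.1}. For the other, assume that $\ecc(T)=n-3+k$. Since $k\leq\lfloor n/2\rfloor-3$, this eccentricity is less than $\lfloor3n/2\rfloor-5$. By Theorem~\ref{Thm.far}, some vertex is incident to at least $\lceil n/2\rceil$ interior edges of $T$. Writing their number as $n-3-l$, one has $l\leq n/2-3$. Theorem~\ref{Thm.1} then gives $\ecc(T)=n-3+l$, so $l=k$.
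\end{proof}

\section{Closing remarks and a question}\label{Sec.end}

It is shown in \cite[Theorem 5.1]{Pournin2019} that, when $n/2-2<k\leq n-5$, there is a triangulation with eccentricity at most $n-4+k$ in which the largest number of interior edges at a vertex is $n-3-k$. Take $n\geq7$ and $k=\lfloor n/2\rfloor-1$. By Theorem~\ref{Thm.far}, the eccentricity of this triangulation is exactly
$$
\lfloor3n/2\rfloor-5=n-3+(\lfloor n/2\rfloor-2),
$$
although none of its vertices is incident to $n-3-(\lfloor n/2\rfloor-2)$ interior edges. Hence, when $n\geq7$, the first value of $k$ for which the equivalence in Theorem~\ref{Thm.2} fails is $\lfloor n/2\rfloor-2$. This answers \cite[Question 5.4]{Pournin2019} throughout the range $k\leq n/2-2$.

Since Lemma~\ref{Lem.ecc} accounts for three flips for every two vertices, it cannot by itself detect an eccentricity greater than $\lfloor3n/2\rfloor-5$. The first case that it leaves undecided is the following.

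\begin{question}
Which triangulations of a convex polygon with $n$ vertices have eccentricity exactly $\lfloor3n/2\rfloor-5$?
\end{question}

\end{document}
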